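\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\DeclareMathOperator{\opt}{OPT}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Randomized Online Span Minimization for Uniform Jobs,\\ With and Without Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Span minimization asks for a schedule of flexible jobs that keeps a machine of unbounded capacity busy for as little time as possible. For jobs of uniform length, Liu, Khuller and Tang placed the best randomized competitive ratio between $\frac{1+\sqrt3}{2}\approx1.366$ and $\frac1{\ln2}\approx1.443$, whether or not jobs may be restarted. We close this gap for algorithms with restarts by giving a $\frac{1+\sqrt3}{2}$-competitive algorithm. Without restarts we improve both bounds: we give a $1.39$-competitive algorithm and prove a lower bound of $1.367$. Thus $\frac{1+\sqrt3}{2}$ is achievable if and only if restarts are allowed.
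\end{abstract}

\section{Introduction}

The energy consumed by a server, like the rent of a virtual machine, depends largely on how long it is switched on. The BusyTime problem models this: jobs with release times and deadlines are placed on machines of capacity $B$, and the total busy time of the machines is minimized. The case $B=\infty$ is called span minimization. It can be solved offline by dynamic programming \cite{KSST}, and its solution is the first step of approximation algorithms for general $B$ \cite{KSST,CKM}.

Online span minimization was studied by Ren and Tang \cite{RT} and by Koehler and Khuller \cite{KK}. For arbitrary job lengths, the latter gave a deterministic $5$-competitive algorithm, and Liu and Tang \cite{LT} proved a deterministic lower bound of $4$. For uniform lengths the deterministic ratio is $2$. See Albers and van der Heijden \cite{AH}, and the corrected lower bound in \cite{LKT}, which is credited there to Calinescu.

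The work closest to ours is that of Liu, Khuller and Tang \cite{LKT}. Their algorithm waits until some job must start and then keeps the machine on for a random extra time, which gives the ratio $\frac1{\ln2}$. They also introduced restarts, showed that the deterministic ratio with restarts is the golden ratio, and proved a randomized lower bound of $\frac{1+\sqrt3}{2}$ that holds even with restarts. They left the randomized gap open.

\begin{definition}
An instance is a finite set of jobs of length $1$. Job $j$ has a release time $r_j$ and a starting deadline $s_j\ge r_j$, and must be started in $[r_j,s_j]$. It is \emph{rigid} if $r_j=s_j$. The cost of a schedule is the total time during which some job is running. An algorithm \emph{with restarts} may stop a running job $j$ at a time $t\le s_j$, and must then start it from scratch in $[t,s_j]$. The time spent on a stopped run counts as busy time.
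\end{definition}

\begin{definition}
The decisions of an online algorithm at time $t$ may depend on $(r_j,s_j)$ for all jobs with $r_j\le t$. A randomized online algorithm is \emph{$c$-competitive} if its expected cost is at most $c\cdot\opt$ on every fixed instance, where $\opt$ is the offline optimal cost.
\end{definition}

Table \ref{tab:results} compares the following results with the earlier bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{previous \cite{LKT}} & \multicolumn{2}{c|}{this paper}\\
 & lower & upper & lower & upper\\
\hline
randomized & $\frac{1+\sqrt3}{2}$ & $\frac1{\ln2}$ & $1.367$ (Section \ref{sec:lb}) & $1.39$ (Section \ref{sec:ub})\\[2pt]
\hline
randomized with restarts & $\frac{1+\sqrt3}{2}$ & $\frac1{\ln2}$ & & $\frac{1+\sqrt3}{2}$ (Section \ref{sec:restart})\\[2pt]
\hline
\end{tabular}
\caption{competitiveness of randomized span minimization for uniform jobs}
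\label{tab:results}
\end{table}

\begin{itemize}
\item With restarts, the optimal randomized competitiveness is exactly $\frac{1+\sqrt3}{2}$ (Theorem \ref{thm:restart}).
\item Without restarts, there is a $1.39$-competitive randomized algorithm (Theorem \ref{thm:ub}).
\item Without restarts, no randomized algorithm is $1.367$-competitive (Theorem \ref{thm:lb}). Since $\frac{1+\sqrt3}{2}<1.3661$, neither bound of \cite{LKT} is tight in this model, and restarts strictly help.
\end{itemize}
We do not determine the exact ratio without restarts. The remaining gap is $0.023$, down from $0.077$.

Our algorithms measure time by a clock that lower bounds the offline cost, in the spirit of work functions \cite{BE}. On this clock the known deadlines form a plan of future rounds, and the algorithms keep a reserve for each planned round. Waiting for a starting deadline and then extending the busy period goes back to \cite{RT,KK}. Random extensions, and starting jobs tentatively when restarts are allowed, come from \cite{LKT}. Random thresholds of this kind are familiar from ski rental \cite{KMMO}.

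{\bf Outline of Paper:} Section \ref{sec:ub} reduces the problem to the design of a rule for a single phase, and gives such a rule without restarts. Section \ref{sec:lb} presents the new adversary. Section \ref{sec:restart} gives the optimal rule with restarts. One calculation is deferred to Appendix \ref{app}.

\section{Randomized online algorithm without restarts}\label{sec:ub}

Sections \ref{sec:prep} and \ref{sec:reserve} apply to both models. Section \ref{sec:second} uses them to obtain the ratio $1.39$. We write $x_+=\max\{x,0\}$.

\subsection{Preparations}\label{sec:prep}

\begin{definition}[Clock and labels]
Define a continuous function $W$ and a step function $\omega$ forward in time. Let
\[
\omega(t)=\max\{W(r_j): s_j\le t\},\qquad\text{where }\max\emptyset=0 .
\]
Up to the earliest starting deadline, $W=1$. Afterwards $W$ increases at unit speed while $W<\omega+1$, and is constant while $W=\omega+1$. The \emph{label} of job $j$ is $w_j=W(r_j)$.
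\end{definition}

Both functions are nondecreasing, $\omega\le W\le\omega+1$, and their values up to time $t$ depend only on the jobs released by time $t$.

\begin{lemma}\label{lem:opt}
$\opt\ge\max_j w_j$.
\end{lemma}
\begin{proof}
Let $t_1<\dots<t_n$ be the starting times of a feasible schedule. Its cost is $1+\sum_{i<n}\min\{1,t_{i+1}-t_i\}$. No starting deadline precedes $t_1$, so $W(t_1)=1$. Every job with $s_j<t_{i+1}$ has $r_j\le t_i$. Hence $\omega\le W(t_i)$ before time $t_{i+1}$, and $W(t_{i+1})\le W(t_i)+1$. Also $W(t_{i+1})\le W(t_i)+t_{i+1}-t_i$. So $W(t_n)$ is at most the cost, and $r_j\le t_n$ for all $j$.
\end{proof}

A \emph{round} is a maximal closed interval on which $W$ is strictly increasing. Write $[T_k,T_k+\delta_k]$ for the $k$-th round. Its \emph{target} $\omega_k$ is the value of $\omega$ at its end, and $\omega_0=0$. During round $k$ the clock moves from $\omega_{k-1}+1$ to $\omega_k+1$, so $\delta_k=\omega_k-\omega_{k-1}$. Between rounds $\omega$ is constant. The time $T_1$ is the earliest starting deadline, and the last target is $\max_jw_j$.

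The \emph{forecast} at time $t$ is the result of applying these definitions to the jobs released by time $t$. Add the jobs to the forecast one at a time, in order of release. A new job $j$ has the largest label so far. It therefore leaves $W$ unchanged up to $s_j$, and makes $\omega$ equal to $w_j$ from $s_j$ on. This has the following effect.
\begin{itemize}
\item[(F)] The forecast rounds that end before $s_j$ are unchanged. If $s_j$ lies in a forecast round, that round gets the target $w_j$. Otherwise a round with target $w_j$ begins at $s_j$, unless $w_j$ equals the preceding target. All later forecast rounds disappear.
\end{itemize}

\begin{definition}[Phases]
A job is \emph{urgent} if it is released in a round $k$ after $T_k$, and its starting deadline lies in round $k$ as forecast just before its release. The release times of the urgent jobs cut a round into \emph{phases}. By (F), the forecast target of the current round is constant during a phase; denote it by $\theta$. The \emph{local time} is $W(t)-\theta$. We write $u$ for the local time at which the phase begins.
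\end{definition}

In the first phase of round $k$ we have $\omega_{k-1}<\theta\le W(T_k)=\omega_{k-1}+1$, so $u\in[0,1)$. In each later phase $\theta$ is the label of the urgent job, so $u=0$. The last phase has $\theta=\omega_k$ and ends at local time $1$. Between rounds we keep the last $\theta$, so the local time stays at $1$. There are thus two kinds of rounds.
\begin{itemize}
\item A \emph{short} round has $\delta_k<1$. It consists of one phase, with $u=1-\delta_k$.
\item A \emph{long} round has $\delta_k\ge1$. Its last phase begins at time $T_k+\delta_k-1$, with $u=0$. The first round is long.
\end{itemize}

\begin{definition}[Plan]
The \emph{plan} is the list $z_1<\dots<z_q$ of the forecast targets of the future rounds, each minus $\theta$. We put $z_0=0$. The \emph{final plan} of a round is the plan at its end.
\end{definition}

The points of the plan are positive and do not exceed the current local time. By (F), a non-urgent job released at local time $x>0$ replaces a possibly empty suffix of the plan by the point $x$. A deleted point cannot return at a later local time. Hence, in the last phase of a round:
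\begin{itemize}
\item[(S)] If $z<1$ belongs to the final plan, then the part of the plan in $(0,z]$ does not change after local time $\max\{u,z\}$.
\end{itemize}
When a new round begins, after the releases at that instant, $\theta$ increases by $z_1$. The point $z_1$ leaves the plan and the other points decrease by $z_1$.

\subsection{Keeping a reserve}\label{sec:reserve}

Fix $c>1$ and a convex function $V$ on $[0,1]$ with $V(0)=0$ and $V(1)=c-1$, such that
\[
L(z)=1-cz+V(z)
\]
is strictly decreasing. We think of $V(d)$ as the reserve for extending the busy period in a round of length $d$. By convexity, $V(a)+V(b)\le V(a+b)$ and $0\le L(z)\le1-z$. The \emph{demand} of a point $z_i$ of a plan is
\[
g(z_i)=1-cz_i+\sum_{h\le i}V(z_h-z_{h-1})\ \le\ L(z_i).
\]
To \emph{open} means to start all released jobs that are neither running nor finished. A job is \emph{served} once a run of it has begun that will not be stopped.

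\begin{definition}[Extension rule]
An \emph{extension rule} is a randomized online procedure that is called right after an opening at the beginning of a phase. If the phase is the last of its round, the rule produces a local time $Y\in[u,1)$. All jobs released by local time $Y$ must be served, and all runs that the rule starts must end at most one time unit after local time $Y$. The rule may stop only jobs released after local time $Y$, and only at the end of the round. It is \emph{valid} for $(c,V)$ if the following hold for every input.
\begin{itemize}
\item[(E0)] There is an event $\mathcal A$ of probability $L(u)$, depending only on $u$ and on random choices made when the rule is called, outside which $Y=u$.
\item[(E1)] $\p(Y\ge z)\ge g(z)$ for every point $z\in(u,1)$ of the final plan.
\item[(E2)] $\e[Y-u]\le V(1-u)$.
\end{itemize}
\end{definition}

Algorithm \ref{alg:reserve} turns a valid rule into a scheduler. The probability $m$ in it is over the algorithm's own random choices. It is determined by the jobs released so far, so it is available online.

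\begin{algorithm}[h]
\caption{Reserve}\label{alg:reserve}
\begin{algorithmic}[1]
\State $p\gets0$;
\State \textbf{Upon} the beginning of a phase with target $\theta$ at local time $u$:
\State \quad abandon the rule of an interrupted phase, letting the jobs it has started finish;
\State \quad $m\gets\p(p<\theta)$;
\State \quad \textbf{if} $p<\theta$ \textbf{then} \Comment{the algorithm is \emph{forced}}
\State \qquad open;
\State \qquad with probability $\min\{1,L(u)/m\}$ call the rule, conditioned on $\mathcal A$; otherwise $Y\gets u$;
\State \textbf{Upon} the end of a round:
\State \quad \textbf{if} forced in its last phase \textbf{then} $p\gets\theta+Y$;
\end{algorithmic}
\end{algorithm}

After round $k$ we have $p<\omega_k+1$. So in a phase with $u=0$ the algorithm is always forced, $m=L(0)=1$, and the rule is called without conditioning.

\begin{lemma}\label{lem:feasible}
Reserve serves every job by its starting deadline.
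\end{lemma}
\begin{proof}
After each round, every job with label at most $p$ has been served. Indeed, $W$ is strictly increasing just after local time $Y<1$, so a job with label at most $\theta+Y$ is released by local time $Y$.

Take a job $j$, and consider the last phase that begins at a time $t\le s_j$. From $t$ until the next phase begins, $\omega$ is at most the target $\theta$ of this phase. Hence $w_j\le\omega(s_j)\le\theta\le W(t)$. Since $W$ is strictly increasing just after $t$, we get $r_j\le t$. If the algorithm is forced at $t$, then $j$ is served by time $t$. Otherwise $p\ge\theta\ge w_j$, and $j$ has been served already.
\end{proof}

\begin{lemma}\label{lem:reserve}
With a rule that is valid for $(c,V)$, Reserve is $c$-competitive.
\end{lemma}
\begin{proof}
We first bound the busy time of the runs started in round $k$. In a short round it is $0$ if the algorithm is not forced, and at most $1+Y-u$ if it is. By (E0) and (E2), its expectation is at most $\gamma_k:=m+V(\delta_k)$. In a long round all these runs lie in $[T_k,T_k+\delta_k+Y]$, so the expectation is at most $\gamma_k:=\delta_k+c-1$. Let
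\[
B_k=c\,\omega_k-(\gamma_1+\dots+\gamma_k).
\]
By Lemma \ref{lem:opt}, it suffices to show that $B_k\ge0$ for all $k$. We prove this by induction, together with the following invariant for the value $p_k$ of $p$ after round $k$:
\begin{equation}\label{eq:inv}
\p(p_k\ge\omega_k+z)\ \ge\ g(z)-B_k
\end{equation}
for every point $z$ of the plan, from the end of round $k$ until round $k+1$ begins.

For $z=1$, \eqref{eq:inv} follows from $B_k\ge0$, because $g(1)\le L(1)=0$. Between rounds, a release only replaces a suffix of the plan by the point $1$, which does not affect the demands of the remaining points. So it is enough to check \eqref{eq:inv} for the points $z<1$ of the final plan.

Suppose round $k$ is long. Then $B_k=B_{k-1}+(c-1)(\delta_k-1)\ge0$, and \eqref{eq:inv} follows from (E1). As $B_0=0$, this also covers $k=1$.

Suppose round $k$ is short, and write $\delta=\delta_k=1-u$. The first point of the old plan, just before the round, is $\delta$, and its demand is $L(\delta)$. So \eqref{eq:inv} for $k-1$ gives $1-m\ge L(\delta)-B_{k-1}$. We have
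\[
B_k=B_{k-1}+c\delta-V(\delta)-m=B_{k-1}+1-L(\delta)-m .
\]
Thus $B_k\ge0$. Since $B_{k-1}\ge0$ and $L(\delta)+L(u)\le1$, we also have $B_k\ge L(u)-m$. Now take a point $z$ of the final plan.

Case 1: $z\le u$. By (S), $z+\delta$ was a point of the old plan, with demand $g(z)-c\delta+V(\delta)$. If the algorithm is forced, $p$ moves from below $\omega_k$ to at least $\omega_k+u$. Otherwise $p$ does not change. Hence
\[
\p(p_k\ge\omega_k+z)=\p(p_{k-1}\ge\omega_{k-1}+\delta+z)+m\ \ge\ g(z)-c\delta+V(\delta)-B_{k-1}+m=g(z)-B_k .
\]

Case 2: $u<z<1$. The rule is called with total probability $\min\{m,L(u)\}$. Let $\pi$ be the probability that the unconditioned rule gives $Y\ge z$. By (E0) and (E1), $g(z)\le\pi\le L(u)$ and
\[
\p(p_k\ge\omega_k+z)\ \ge\ \min\{m,L(u)\}\frac{\pi}{L(u)}\ \ge\ \pi-(L(u)-m)_+\ \ge\ g(z)-B_k .\qedhere
\]
\end{proof}

\subsection{Second Chance}\label{sec:second}

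Without restarts, a rule has to open before it knows the final plan. Our rule opens once early and may open once more later. The second opening is chosen so that the first one stands mainly when it lies near the left end of a gap of the plan. The time saved in this way pays for most of the reserves.

In this subsection,
\[
c=1.39,\qquad V(d)=\tfrac13d^2+0.51\bigl(d-\tfrac23\bigr)_+^2,\qquad \psi(d)=cd-V(d)=1-L(d).
\]
The function $V$ is convex, $V(1)=0.39$, and $V'\le\frac{151}{150}<c$. So $\psi$ is increasing and subadditive, and $\psi(d)\le\frac32d$. Expanding $V$ gives
\begin{equation}\label{eq:L}
L(1-y)\le\tfrac{23}{60}y+\tfrac{253}{300}y^2\quad\text{for }0\le y\le1,\qquad\text{with equality for }y\le\tfrac13 .
\end{equation}

\begin{algorithm}[h]
\caption{Extension rule: Second Chance}\label{alg:second}
\begin{algorithmic}[1]
\State Draw $\sigma$ uniformly from $[0,\frac23)$;
\State Independently draw $\tau\in[\frac23,1)$ with $\p(\tau\ge z)=L(z)/L(\frac23)$;
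\State \textbf{Upon} local time $\sigma$, if $\sigma>u$: open;
\State \textbf{Upon} local time $\tau$, if $\tau>u$:
\State \quad cut $[0,\frac23)$ into \emph{cells} at the points of the current plan that lie in $(u,\frac23)$;
\State \quad let $[a,a+d)$ be the cell that contains $\sigma$;
\State \quad \textbf{if} $\sigma\ge a+\frac23\psi(d)$ \textbf{then} open;
\end{algorithmic}
\end{algorithm}

The rule is described in Algorithm \ref{alg:second}. We say that it \emph{stays} if $\sigma<a+\frac23\psi(d)$, and that it \emph{moves} otherwise. If $u\ge\frac23$ there is a single cell, so this is also defined when $\tau\le u$. Let $Y^*=\sigma$ if the rule stays and $Y^*=\tau$ if it moves. The last opening is at local time $Y=\max\{u,Y^*\}$.

Given $\tau$, the cells are fixed and $\sigma$ is still uniform. So the rule stays in a given cell of length $d$ with probability $\psi(d)$. If the cells have lengths $d_1,\dots,d_n$, it moves with probability
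\begin{equation}\label{eq:mu}
\mu=1-\tfrac23c+\sum_iV(d_i)\ \le\ L(\tfrac23).
\end{equation}

\begin{lemma}\label{lem:E01}
Second Chance satisfies (E0) and (E1).
\end{lemma}
\begin{proof}
Let $v=\min\{u,\frac23\}$ and $\mathcal A=\{\sigma\ge\frac23\psi(v)\text{ and }\tau>u\}$. Then $\p(\mathcal A)=L(v)\,\p(\tau>u)=L(u)$. The first cell has length at least $v$. So if $\sigma<\frac23\psi(v)$, the rule stays and $\sigma<u$. If $\tau\le u$, then $Y^*\le u$. In both cases $Y=u$, which proves (E0).

Let $z\in(u,1)$ be a point of the final plan.

Case 1: $z<\frac23$. By (S), the cells inside $[0,z)$ are those given by the final plan, whatever $\tau$ is. Each is a union of gaps $[z_{h-1},z_h)$ of that plan. The event $Y<z$ means staying in one of these cells. Summing over them and using the superadditivity of $V$,
\[
\p(Y\ge z)=1-\sum\psi(d_i)=1-cz+\sum V(d_i)\ge g(z).
\]

Case 2: $z\ge\frac23$. By (S), for every $\tau\ge z$ the cells are those given by the final plan. With $\mu$ as in \eqref{eq:mu} for these cells, $\p(Y\ge z)\ge\mu L(z)/L(\frac23)$. Let $[a,\frac23)$ be the last cell. Superadditivity and then convexity give
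\begin{align*}
g(z)&\le1-cz+\sum_iV(d_i)+V(z-a)-V(\tfrac23-a)\\
&\le1-cz+\sum_iV(d_i)+V(z)-V(\tfrac23)=\mu-\bigl(L(\tfrac23)-L(z)\bigr).
\end{align*}
Since $\mu\le L(\frac23)$, the last expression is at most $\mu L(z)/L(\frac23)$.
\end{proof}

The next estimate is proved in Appendix \ref{app}. It allows the cells to depend arbitrarily on $\tau$.

\begin{lemma}\label{lem:mean}
$\e[Y^*]\le0.3897$.
\end{lemma}

\begin{lemma}\label{lem:E2}
Second Chance satisfies (E2).
\end{lemma}
\begin{proof}
Case 1: $u\ge\frac12$. We claim that $\p(Y^*>x)\le L(x)$ for all $x\in[0,1]$. For $x\ge\frac23$ this follows from \eqref{eq:mu} and the distribution of $\tau$. For $x<\frac23$, fix $\tau$ and let $[a,a+d)$ be the cell that contains $x$. The rule stays in an earlier cell with probability at least $\psi(a)$, by subadditivity. It stays with $\sigma\in[a,x]$ with probability $\min\{\frac32(x-a),\psi(d)\}\ge\psi(x-a)$. So $\p(Y^*\le x\mid\tau)\ge\psi(x)$, which proves the claim. With $\delta=1-u\le\frac12$, \eqref{eq:L} gives
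\[
\e[Y-u]\le\int_u^1L(x)\,dx\le\tfrac{23}{120}\delta^2+\tfrac{253}{900}\delta^3\le\tfrac{598}{1800}\delta^2\le V(\delta).
\]

Case 2: $u\le\frac12$. Since $Y^*\ge\sigma$, Lemma \ref{lem:mean} gives
\[
\e[Y-u]=\e[Y^*]-\e[\min\{Y^*,u\}]\le0.3897-\e[\min\{\sigma,u\}]=0.3897-u+\tfrac34u^2 .
\]
Subtract the right side from $V(1-u)$. For $u\le\frac13$ the difference is $0.0003-\frac1{150}u+\frac7{75}u^2$, which has negative discriminant. For $\frac13\le u\le\frac12$ it is $\frac13-0.3897+\frac13u-\frac5{12}u^2$, which is concave and exceeds $0.006$ at both ends. So the difference is positive.
\end{proof}

Second Chance never stops a job. Lemmas \ref{lem:feasible}, \ref{lem:reserve}, \ref{lem:E01} and \ref{lem:E2} therefore give the following.

\begin{theorem}\label{thm:ub}
Reserve with Second Chance is a randomized online algorithm without restarts that is $1.39$-competitive.
\end{theorem}

\section{Oblivious adversary against algorithms without restarts}\label{sec:lb}

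The adversary of \cite{LKT} releases a rigid job followed by a stream of jobs with widely spaced starting deadlines, and cuts the stream off by the next rigid job at a random time. Our blocks of type A are of this form. In a block of type B, one more job arrives just after the stream and makes the whole stream redundant. An algorithm without restarts cannot recover what it has already spent on the stream.

\subsection{The instance}

Let $K$ be a large multiple of $25$. A \emph{block} has a random type and a random length $D$, drawn according to Table \ref{tab:block}. With time measured from its beginning, it contains:
\begin{itemize}
\item a rigid job at time $0$, and jobs $a_i$ with $r_{a_i}=i/K$ and $s_{a_i}=3i$, for $1\le i\le0.72K$;
\item if the type is B, a job $b$ with $r_b=0.9$ and $s_b=3$;
\item if the type is B and $D>3$, jobs $b_i$ with $r_{b_i}=3+i/K$ and $s_{b_i}=3+3i$, for $1\le i\le0.6K$.
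\end{itemize}
The next block begins at time $D$. The instance consists of $R$ independent blocks and one last rigid job at the end of the last block.

\begin{table}[h]
\centering
\begin{tabular}{cllll}
\toprule
type & length $D$ & probability & offline openings & offline cost\\
\midrule
A & $3$ & $0.08$ & $0$ & $1$\\
A & $3i+3$, for $1\le i\le0.72K$ & $1/K$ each & $0,\ i/K$ & $1+i/K$\\
B & $3$ & $0.164$ & $0$ & $1$\\
B & $6$ & $0.0144$ & $0,\ 0.9$ & $1.9$\\
B & $3i+6$, for $1\le i\le0.6K$ & $0.036/K$ each & $0,\ 3,\ 3+i/K$ & $2+i/K$\\
\bottomrule
\end{tabular}
\caption{the distribution of a block; type A has probability $0.8$ and type B has probability $0.2$}
\label{tab:block}
\end{table}

\subsection{The analysis}

\begin{lemma}\label{lem:lbopt}
$\e[\opt]\le1+R\,(1.30024+O(1/K))$.
\end{lemma}
\begin{proof}
Open at the times listed in Table \ref{tab:block}. In each row, every job that is still unstarted has been released before $D$ and has starting deadline at least $D$. It is started with the next rigid job. The expected cost of a block is
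\[
0.8+\tfrac{0.72^2}{2}+0.164+0.0144\cdot1.9+0.036\bigl(1.2+\tfrac{0.6^2}{2}\bigr)+O(1/K)=1.30024+O(1/K).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lbalg}
Fix a deterministic online algorithm without restarts and the blocks that precede a given block. The expected busy time of the algorithm during the interval $[0,D)$ of this block is at least $1.7776$.
\end{lemma}
\begin{proof}
Before time $0.9$ the input does not depend on the row of the table, and before time $3$ it depends only on the type. Let $x$ be the last time in $[0,0.9)$ at which the algorithm starts a job, and let $x'=\min\{x,0.72\}$. Let $x_A$ and $x_B$ be the last starting times in $[0,2]$ for the two types. Each of them either equals $x$ or is at least $0.9$. The rigid job and the job started at $x_A$ give busy time at least $1+\min\{x_A,1\}$ in $[0,3)$, and likewise for $x_B$.

\emph{Type A.} If $x_A\ge0.9$, type A contributes at least $0.8\cdot1.9=1.52$ to the expectation. Suppose $x_A=x$. If $D=3i+3$ and $i/K>x$, then $a_i$ is started in $(2,3i]$, which adds one unit of busy time. So type A contributes at least $0.8(1+x)+(0.72-x)_+$. In both cases the contribution is at least $1.52-0.2x'$.

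\emph{Type B.} Suppose $x_B\ge0.9$. The busy time in $[0,3)$ is at least $1.9$, and in the last row the job $b_i$ adds one unit in $[3,D)$. So type B contributes at least $0.38+0.0216=0.4016\ge0.2576+0.2x'$.

Suppose $x_B=x$. The busy time in $[0,2)$ is at least $1+x$, and $b$ is started in $(2,3]$. The last two rows have total probability $0.036$, and their inputs agree before time $6$. In these rows, let $3+y$ be the last starting time in $[3,5]$, with $y=0$ if there is none. The job $b$ and the job started at $3+y$ give busy time at least $1+\min\{y,1\}$ in $[2,6)$. If $D=3i+6$ and $i/K>y$, then $y<1$ and $b_i$ is started in $(5,3+3i]$, which adds a further unit. So type B contributes at least
\[
0.2(1+x)+0.036\bigl(1+\min\{y,1\}+(0.6-y)_+\bigr)\ \ge\ 0.2576+0.2x' .
\]
Adding the two types gives $1.52+0.2576=1.7776$.
\end{proof}

\begin{theorem}\label{thm:lb}
Every randomized online algorithm without restarts has competitiveness at least $\frac{1.7776}{1.30024}>1.367$.
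\end{theorem}
\begin{proof}
We use Yao's principle \cite{BE}. By Lemma \ref{lem:lbalg}, averaged over the random choices of the algorithm, its expected cost on the random instance is at least $1.7776R$. If it is $c$-competitive, Lemma \ref{lem:lbopt} gives $1.7776R\le c\bigl(1+R(1.30024+O(1/K))\bigr)$. Let $R$ and $K$ tend to infinity.
\end{proof}

\section{Algorithm with restarts}\label{sec:restart}

The last phase of a round lasts at most one time unit, and a forced algorithm is busy throughout it anyway. With restarts, a rule can therefore run all new jobs at no extra cost and choose $Y$ after seeing the final plan. In this section,
\[
c=\frac{1+\sqrt3}{2},\qquad\lambda=c-1,\qquad V(d)=\lambda d^2 .
\]
Note that $2\lambda c=1$ and $V'\le2\lambda<1<c$. The rule is described in Algorithm \ref{alg:hindsight}.

\begin{algorithm}[h]
\caption{Extension rule: Hindsight}\label{alg:hindsight}
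\begin{algorithmic}[1]
\State Draw $H$ uniformly from $[0,1]$;
\State \textbf{Upon} the release of a job during the phase: start it;
\State \textbf{Upon} the end of the round:
\State \quad $Y\gets$ the largest point $z>u$ of the final plan with $g(z)>H$, or $u$ if there is none;
\State \quad stop all jobs released after local time $Y$;
\end{algorithmic}
\end{algorithm}

We have $Y<1$ because $g(1)\le0$. The jobs to be stopped were started less than one time unit earlier, so they are still running. They are not urgent, so their starting deadlines lie after the end of the round, and stopping them is allowed. The stopped runs end at local time $1\le Y+1$. Hence Hindsight is an extension rule.

\begin{lemma}\label{lem:step}
For all $d,h\in[0,1]$ we have $dh+\lambda h^2\le\lambda\,(h+cd-\lambda d^2)^2$.
\end{lemma}
\begin{proof}
Since $2\lambda c=1$, the right side minus the left side equals $\lambda d^2\bigl((c-\lambda d)^2-2\lambda h\bigr)$. This is nonnegative because $c-\lambda d\ge1>2\lambda h$.
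\end{proof}

\begin{lemma}\label{lem:hindsight}
Hindsight is valid for $(c,V)$.
\end{lemma}
\begin{proof}
For $z>u$ we have $g(z)\le L(z)<L(u)$, so (E0) holds with $\mathcal A=\{H<L(u)\}$. Across a gap of length $d$ the demand drops by $cd-\lambda d^2>0$. So $\p(Y\ge z)=g(z)_+$ for every point $z>u$ of the final plan, which gives (E1).

For (E2), let $z_s<\dots<z_e$ be the points of the final plan that exceed $u$ and have positive demand. They are consecutive in the plan. If there are none, then $Y=u$. Otherwise, Lemma \ref{lem:step} with $d=z_i-z_{i-1}$ and $h=g(z_i)$ gives
\[
(z_i-z_{i-1})\,g(z_i)\le\lambda g(z_{i-1})^2-\lambda g(z_i)^2\qquad(s<i\le e).
\]
Summing, and using $g(z_s)\le L(z_s)$,
\[
\e[Y-u]=(z_s-u)\,g(z_s)+\sum_{i=s+1}^{e}(z_i-z_{i-1})\,g(z_i)\ \le\ (z_s-u)L(z_s)+\lambda L(z_s)^2 .
\]
Let $\delta=1-u$, and write $z_s-u=\delta d$ with $d\in(0,1]$. Then $z_s=\delta d+(1-\delta)\cdot1$. As $L$ is convex and $L(1)=0$, we get $L(z_s)\le\delta L(d)$. Apply Lemma \ref{lem:step} once more with $h=L(d)$, for which $h+cd-\lambda d^2=1$. This gives
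\[
\e[Y-u]\le\delta^2\bigl(dL(d)+\lambda L(d)^2\bigr)\le\lambda\delta^2=V(1-u).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:restart}
Reserve with Hindsight is $\frac{1+\sqrt3}{2}$-competitive, and this is optimal among randomized online algorithms with restarts.
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas \ref{lem:feasible}, \ref{lem:reserve} and \ref{lem:hindsight}. Liu, Khuller and Tang \cite[Section 5.1]{LKT} proved that no randomized online algorithm with restarts has competitiveness below $\frac{1+\sqrt3}{2}$ on uniform jobs.
\end{proof}

\appendix
\section{Analysis of Second Chance}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Here $c=1.39$. Fix $\tau$, and let the cells be $[a_i,a_i+d_i)$ from left to right. The rule stays in cell $i$ with probability $\psi(d_i)$, and in that event $\sigma$ has mean $a_i+\psi(d_i)/3$. So
\[
\e[Y^*\mid\tau]=\tau-\sum_i\psi(d_i)\Bigl(\tau-a_i-\frac{\psi(d_i)}3\Bigr).
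\]
As $d_i\le\frac23$, we have $\psi(d_i)=cd_i-d_i^2/3$. Also $\sum_id_i(\tau-a_i-d_i/2)=\int_0^{2/3}(\tau-x)\,dx=\frac23\tau-\frac29$. Substituting,
\[
\e[Y^*\mid\tau]=\frac{2c}9+\Bigl(1-\frac{2c}3\Bigr)\tau+\sum_i\ell_i,\qquad
\ell_i=\frac{d_i^2}3\Bigl(\tau-a_i-\frac{3c}2+\Bigl(c-\frac{d_i}3\Bigr)^2\Bigr).
\]
For $0\le d\le\frac23$,
\[
\Bigl(c-\frac d3\Bigr)^2-\frac{3c}2=-0.1529-\frac{2c}3d+\frac{d^2}9\le-0.15-0.85d .
\]
Hence $\ell_i\le\frac13d_i^2(x_i-0.85d_i)$, where $x_i=\tau-a_i-0.15$. We claim that for all real $x$ and all $d>0$,
\begin{equation}\label{eq:cubic}
d^2(x-0.85d)\le0.21\bigl(x_+^3-(x-d)_+^3\bigr).
\end{equation}
\begin{itemize}
\item If $x\le0$, the left side is negative and the right side is $0$.
\item If $d\le x$, the right side minus the left side is $d\,(0.63x^2-1.63xd+1.06d^2)$. This is positive because $1.63^2=2.6569<2.6712=4\cdot0.63\cdot1.06$.
\item If $0<x<d$, the right side is $0.21x^3$. The left side is decreasing in $d$ for $d\ge x$, so it is at most $0.15x^3$.
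\end{itemize}
Since $x_{i+1}=x_i-d_i$, the bounds \eqref{eq:cubic} telescope to $\sum_i\ell_i\le0.07(\tau-0.15)^3$. This does not depend on the cells, so
\[
\e[Y^*]\le\frac{2.78}9+\frac{11}{150}\,\e[\tau]+0.07\,\e\bigl[(\tau-0.15)^3\bigr].
\]
Let $\xi=3(1-\tau)$. By \eqref{eq:L}, $\p(\xi\le x)=(15x+11x^2)/26$ on $[0,1]$. Thus $\e[\xi]=\frac{89}{156}$, $\e[\xi^2]=\frac{21}{52}$ and $\e[\xi^3]=\frac{163}{520}$. It follows that $\e[\tau]=\frac{379}{468}<0.8099$ and
\[
\e\bigl[(\tau-0.15)^3\bigr]=0.85^3-0.85^2\cdot\frac{89}{156}+\frac{0.85}3\cdot\frac{21}{52}-\frac1{27}\cdot\frac{163}{520}<0.3048 .
\]
Therefore $\e[Y^*]<0.30889+0.05940+0.02134<0.3897$.
\end{proof}

\end{document}
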